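\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}

\title{On the optimal worst-case complexity of the QuickVal problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
QuickVal, the companion of Quickselect used in its probabilistic analysis, splits $n$ keys at a threshold while consulting that threshold only a few times. We ask how many key comparisons the best deterministic algorithm needs for this task in the worst case. We show that with $m$ probes of the threshold the answer is $\kappa(n-m)+o(n)$, with one constant $\kappa$ for the whole range from $m=\log_2 n+\omega(1)$ to $m=n$, and that
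\[
2.47<\kappa\le 2.5 .
\]
The lower bound holds for all comparison algorithms and exceeds the value $\log_{4/3}2\approx2.41$ suggested by Paterson's counting argument. The upper bound also shows that the median, or any other rank, can be selected with $(2.5+\eps)n$ comparisons if a bounded number of one-bit hints is available.
\end{abstract}
\maketitle

\section{Introduction and results}

Hoare's Quickselect \cite{Hoare} compares a pivot with all other keys, decides on which side of the pivot the sought key lies, and continues on that side. In the variant QuickVal \cite{VCFF,FN} the decision is made by comparing the pivot with a given threshold $\alpha$. When QuickVal stops, it knows which keys lie below $\alpha$ and which lie above.

For independent keys, uniform on $[0,1]$, the cost of these algorithms is understood in great detail. The number of key comparisons divided by $n$ converges to a limit process $(S_\alpha)_{\alpha\in[0,1]}$, see Gr\"ubel and R\"osler \cite{GR} and Fill and Nakama \cite{FN}, with
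\begin{equation}\label{eq:mean}
\mathbb E[S_\alpha]=2-2\alpha\ln\alpha-2(1-\alpha)\ln(1-\alpha).
\end{equation}
Ischebeck and Neininger \cite{IN} proved a functional central limit theorem for the fluctuations around this limit. The threshold is consulted only $O(\log n)$ times on average, and in the worst case the number of key comparisons is quadratic.

Here we study the problem that QuickVal solves, and ask for the cost of an optimal algorithm. An \emph{input} consists of $n$ distinct real keys and a threshold $\alpha$ different from all of them. Keys below $\alpha$ are called \emph{low} and the others \emph{high}. Two operations are available: a \emph{comparison} of two keys, and a \emph{probe}, which tells whether one key is low or high. A \emph{splitting algorithm} for $n$ keys is a finite deterministic decision tree, built from these operations, that outputs the set of low keys. We write $C$ and $P$ for the numbers of comparisons and probes it makes on an input, and set
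\[
Q(n,m):=\min\bigl\{\max\nolimits_{\text{inputs}}C \bigm| \text{splitting algorithms for $n$ keys with $P\le m$ on all inputs}\bigr\}.
\]
For a fixed order of the keys there are $n+1$ possible outputs, which only probes can tell apart. So at least $\log_2(n+1)$ probes are needed. The same task occurs in parametric search \cite{Megiddo}, where a probe is a call to an expensive decision procedure, and in active learning with comparison queries \cite{KLMZ}, where it is a request for a label.

The closest classical problem is to find the median. On average this takes $3n/2+o(n)$ comparisons \cite{FR,CM}. Its worst-case complexity $M(n)$ is linear \cite{BFPRT}, but the constant is unknown, and it is not even known whether $M(n)/n$ converges. The upper bound $3n+o(n)$ of Sch\"onhage, Paterson and Pippenger \cite{SPP} and the lower bound $2n-o(n)$ of Bent and John \cite{BJ} were improved by Dor and Zwick \cite{DZ99,DZ01} to $2.95n$ and $(2+\eps)n$. A recent preprint of Qin and Sun \cite{QS} gives, for large odd $n$,
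\begin{equation}\label{eq:QS}
2.32\,n<M(n)\le 2.8752\,n+O(1).
\end{equation}
Paterson \cite{Paterson} conjectured, by counting the bipartitions compatible with the known relations, that the true constant is $\log_{4/3}2=2.409\ldots$

The standard solution of the splitting problem is QuickVal with exact medians as pivots. With the selection algorithm of \cite{QS} it needs about $5.75n$ comparisons. We are not aware of earlier work on the optimal constant.

\subsection{Results}
We show that the optimal constant exists, that it governs the whole trade-off between comparisons and probes, and we locate it in an interval of length $0.03$. Then we return to selection.

\subsubsection{The optimal number of comparisons}

\begin{theorem}\label{thm:main}
There is a constant $\kappa$ with
\[
2.47<\kappa\le \tfrac52
\]
such that the following holds.
\begin{enumerate}[\rm(1)]
\item For every $n$, every splitting algorithm for $n$ keys has an input with $C\ge\kappa(n-P)$. In particular, $Q(n,m)\ge\kappa(n-m)$.
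\item If $m_n\le n$ and $m_n-\log_2n\to\infty$, then
\[
Q(n,m_n)=\kappa\,(n-m_n)+o(n)\qquad(n\to\infty).
\]
\end{enumerate}
\end{theorem}

Thus all probe budgets between $\log_2n+\omega(1)$ and $o(n)$ lead to the same complexity $\kappa n+o(n)$. For $0.07\le\alpha\le0.93$ this worst-case guarantee is smaller than the average cost of QuickVal given by \eqref{eq:mean}. If probes are charged instead of limited, there is a sharp transition at $\kappa$.

\begin{corollary}\label{cor:price}
Let a comparison cost $1$ and a probe cost $K>0$. If $K\le\kappa$, the optimal worst-case cost of splitting $n$ keys is exactly $Kn$, so probing every key is optimal. For fixed $K\ge\kappa$ it is $\kappa n+o(n)$.
\end{corollary}

\begin{remark}
The upper bound uses the hyperpairs of \cite{SPP}, and the number $5/2$ comes from their pruning costs; see also \cite{DZ99}. In \cite{SPP} the bound $5n/2+o(n)$ for the median was derived from a hypothesis of F.~Yao, which has recently been refuted \cite{ExtraKeys}. For splitting, no hypothesis is needed. Answering the probes of many parallel computations together is an idea of Megiddo \cite{Megiddo}, and answering only most of them is in the spirit of Cole \cite{Cole}. The step that makes the constant exist is to answer such a batch by the splitting algorithm itself, see Lemma~\ref{lem:compose}.
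\end{remark}

\begin{remark}
The lower bound starts from Paterson's count \cite{Paterson}. If bipartitions of all sizes are admitted, the FKG inequality shows that every comparison has an answer that keeps three quarters of them. This gives $\kappa\ge\log_{4/3}2$, and Theorem~\ref{thm:main} shows that this value is not the truth. We gain by maximizing over weights attached to single keys and by giving a credit to small components. Both devices appear, in a more elaborate form, in the adversary of Qin and Sun \cite{QS}. They must also keep the bipartitions balanced, and they verify their inequalities by computer. Splitting has no balance condition, and our adversary can be checked by hand.
\end{remark}

\subsubsection{Selection with hints}
Suppose that the $k$-th smallest of $n$ keys is to be found. A \emph{hint} is the answer to the question whether a key, chosen by the algorithm, is larger than the sought one.

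\begin{theorem}\label{thm:hints}
For every $\eps>0$ there is a constant $B$ such that, for all $1\le k\le n$, the $k$-th smallest of $n$ keys can be found deterministically with at most $B$ hints and at most
\[
(\kappa+\eps)n+B\le(\tfrac52+\eps)n+B
\]
comparisons.
\end{theorem}

\begin{remark}
A bounded number of bits of advice thus removes about two thirds of the gap in \eqref{eq:QS}. Conversely, a proof that $M(n)\ge cn$ for some $c>5/2$ must fail once the algorithm receives a bounded number of hints. This is an obstacle for the counting arguments in \cite{BJ,DHUZ,Paterson}, because an adversary who maintains a sum of non-negative weights over bipartitions can answer a hint at the loss of a factor two.
\end{remark}

\begin{remark}
We do not determine $\kappa$ exactly. A refinement of the hyperpair construction in \cite{QS} suggests that it is slightly smaller than $5/2$. Nor do we improve the bounds \eqref{eq:QS} for the median without hints, so Paterson's conjecture remains open. Our adversary does not control how many keys end up low, and therefore it does not apply to a prescribed rank.
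\end{remark}

\section{Proofs}

Section~\ref{sec:label} describes what a splitting algorithm must know when it stops. In Section~\ref{sec:remove} we define $\kappa$ and show how a single finite algorithm can be turned into algorithms for all sizes that use almost no probes. The bounds $\kappa\le5/2$ and $\kappa>2.47$ are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:final} puts the parts together.

\subsection{Compatible labelings}\label{sec:label}

A \emph{history} is a finite collection of answers to comparisons and probes in which the answers to the comparisons contain no directed cycle. These answers generate a partial order $\prec$ on the keys. A labeling $\sigma\in\{0,1\}^n$ is \emph{compatible} with the history if
\begin{itemize}
\item $\sigma_x\le\sigma_y$ whenever $x\prec y$, and
\item $\sigma_x=0$ if a probe has found $x$ low, and $\sigma_x=1$ if a probe has found $x$ high.
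\end{itemize}
The compatible labelings are closed under coordinatewise minima and maxima.

\begin{lemma}\label{lem:label}
\begin{enumerate}[\rm(a)]
\item If $\sigma$ is compatible with a history, then there is an input that agrees with all its answers and whose low keys are those with $\sigma_x=0$.
\item When a splitting algorithm stops on an input, exactly one labeling is compatible with its history. Moreover, every low key is less than or equal to a low key that has been probed.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), list the keys with label $0$ in an order extending $\prec$, then the threshold, and then the keys with label $1$ in an order extending $\prec$.

For (b), the true labeling is compatible. By (a), a second compatible labeling would give an input that leads to the same leaf but requires a different output. Now give the label $0$ to the probed low keys and to their predecessors under $\prec$, and the label $1$ to all other keys. This labeling is compatible, so it is the true one.
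\end{proof}

\subsection{Removing probes}\label{sec:remove}

We define
\begin{equation}\label{eq:kappa}
\kappa:=\inf_{N,\,\A}\ \max_{\text{inputs}}\ \frac{C}{N-P}.
\end{equation}
The infimum is taken over all $N\ge1$ and all splitting algorithms $\A$ for $N$ keys that satisfy $P<N$ on every input. Such algorithms exist, for example for $N=3$.

\begin{lemma}\label{lem:compose}
Let $K>\kappa$ and $\delta>0$. For some $N$ there is a splitting algorithm for $N$ keys with $C\le KN$ and $P\le\delta N$ on all inputs.
\end{lemma}

\begin{proof}
By \eqref{eq:kappa} there are $N_0$ and a splitting algorithm $\A$ for $N_0$ keys with
\begin{equation}\label{eq:seed}
P\le N_0-1\qquad\text{and}\qquad C+KP\le KN_0
\end{equation}
on all inputs. Put $\theta:=1-1/N_0$. We construct, for each $d\ge0$, a constant $B_d$ and an algorithm $\A_d$ that splits any number $n$ of keys with
\begin{equation}\label{eq:Ad}
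C\le Kn\qquad\text{and}\qquad P\le\theta^dn+B_d.
\end{equation}
The lemma then follows by taking first $d$ and then $n$ large.

The algorithm $\A_0$ probes every key. To define $\A_{d+1}$, form $\lfloor n/N_0\rfloor$ disjoint blocks of $N_0$ keys and probe the fewer than $N_0$ keys left over. Run one copy of $\A$ on each block, in rounds. In a round, every unfinished copy continues until it stops or requests a probe. The requested keys are distinct, since they lie in different blocks. Split them with $\A_d$ and pass the answers to the copies.

At most $N_0-1$ rounds contain requests, and the total number $t$ of requests is at most $\theta n$. By \eqref{eq:seed} the copies of $\A$ make at most $Kn-Kt$ comparisons. By induction the calls of $\A_d$ make at most $Kt$ comparisons and at most $\theta^dt+(N_0-1)B_d$ probes. Hence \eqref{eq:Ad} holds for $d+1$ with $B_{d+1}:=(N_0-1)B_d+N_0$.
\end{proof}

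To get from few probes to a bounded number we use linear-time selection. By \cite{BFPRT} there is a constant $\gamma$ such that $\gamma t$ comparisons suffice to find the key of any given rank among $t$ keys and to separate the smaller keys from the larger ones.

A \emph{halving step} on $t$ unclassified keys finds their median and probes it. This classifies the median and all keys on one side of it, and leaves at most $t/2$ keys. Thus $h$ halving steps use at most $2\gamma t$ comparisons and $h$ probes, and leave at most $2^{-h}t$ keys unclassified. After $\lceil\log_2(t+1)\rceil$ steps none are left.

\begin{proposition}\label{prop:few}
For every $\eps>0$ there is an integer $B$ with the following property. For every $n$, a deterministic procedure with at most $(\kappa+\eps)n$ comparisons and at most $B$ probes correctly classifies all but at most $\eps n+B$ of $n$ keys. Every key that it classifies as low is less than or equal to a low key that it has probed.
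\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:compose} with $K=\kappa+\eps/2$ and $\delta=\eps/(4\gamma)$. Let $\mathcal B$ be the resulting algorithm for $N$ keys, and choose $h$ with $2^{-h}\delta N\le\eps$.

Run one copy of $\mathcal B$ on each of $\lfloor n/N\rfloor$ disjoint blocks, in rounds as in the previous proof. This time apply $h$ halving steps to the keys requested in a round. A copy whose request has been classified continues. The other copies are abandoned. At the end, the keys in the blocks of completed copies are classified, and all other keys are declared unclassified.

At most $\delta N$ rounds contain requests, and each contains at most $n/N$ of them. So there are at most $h\delta N$ probes. The copies make at most $Kn$ comparisons and the halving steps at most $2\gamma\delta n$, which adds up to $(\kappa+\eps)n$. In each round at most $2^{-h}n/N$ copies are abandoned. Hence the number of unclassified keys is at most
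\[
\delta N\cdot\frac{2^{-h}n}{N}\cdot N+N\le\eps n+N .
\]
We may take $B:=\lceil h\delta N\rceil+N$.

Finally, by Lemma~\ref{lem:label}(b), a low key of a completed copy is at most a low key requested by that copy. The latter was classified in a halving step, so it is at most a low key that was really probed.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

We use the following hyperpairs, cf.~\cite{SPP}. They are rooted trees whose vertices are keys and whose edges are comparisons that have been made. A hyperpair of order $0$ is a single key. A hyperpair of order $j\ge1$ is obtained by comparing the roots of two disjoint hyperpairs of order $j-1$. Its root is
\begin{itemize}
\item the smaller of the two roots if $j\in\{1,4,6,8,\ldots\}$,
\item the larger of the two roots if $j\in\{2,3,5,7,\ldots\}$.
\end{itemize}
The \emph{upper arm} of a hyperpair consists of the root and of all keys that are reached from it by an increasing path in the tree. The \emph{lower arm} is defined in the same way with decreasing paths.

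\begin{lemma}\label{lem:hyper}
In a hyperpair of order $2i$, each arm has $2^i$ keys and is incident with at most $\frac52\cdot2^i$ edges. Deleting either arm leaves a disjoint union of hyperpairs of smaller order.
\end{lemma}

\begin{proof}
For order $j$, let $u_j$ and $\ell_j$ be the sizes of the upper and the lower arm. Let $a_j$ and $b_j$ be the numbers of edges with at least one end in the upper and in the lower arm, respectively. Put
\[
x_j:=\tfrac52u_j-a_j-1,\qquad y_j:=\tfrac52\ell_j-b_j-1 .
\]
Suppose that the smaller root is kept in step $j$. Then the new upper arm is the union of the two old upper arms. The new lower arm is the lower arm of the hyperpair with the smaller root. The new edge is incident with both arms. Therefore
\[
(u_j,a_j)=(2u_{j-1},\,2a_{j-1}+1),\qquad(\ell_j,b_j)=(\ell_{j-1},\,b_{j-1}+1),
\]
and so $(x_j,y_j)=(2x_{j-1},\,y_{j-1}-1)$. Symmetrically, if the larger root is kept, the lower arm doubles and $(x_j,y_j)=(x_{j-1}-1,\,2y_{j-1})$. The sequence $(x_j,y_j)_{j\ge0}$ is thus
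\[
(\tfrac32,\tfrac32),\quad(3,\tfrac12),\quad(2,1),\quad(1,2),\quad(2,1),\quad(1,2),\quad\ldots
\]
All entries are positive, so $a_j\le\frac52u_j$ and $b_j\le\frac52\ell_j$. Each type of step occurs $i$ times among the first $2i$ steps, so $u_{2i}=\ell_{2i}=2^i$.

Deleting an arm removes the newest edge. In addition it removes the corresponding arm of both halves, or of one half while the other half stays intact. The last claim follows by induction on the order.
\end{proof}

\begin{proposition}\label{prop:upper}
For all $n,i\ge1$ there is a splitting algorithm for $n$ keys with $C\le\frac52n$ and $P\le2^{-i}n+4^i$ on all inputs. Consequently, $\kappa\le\frac52$.
\end{proposition}

\begin{proof}
The algorithm keeps the unclassified keys in a forest of hyperpairs of order at most $2i$, starting with $n$ single keys. It applies the following two rules as long as possible.
\begin{itemize}
\item If two hyperpairs have the same order $j<2i$, join them into one of order $j+1$.
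\item If a hyperpair has order $2i$, probe its root. If the root is high, classify the upper arm as high and delete it. Otherwise classify the lower arm as low and delete it.
\end{itemize}
By Lemma~\ref{lem:hyper} the structure remains a forest of hyperpairs. When neither rule applies, there is at most one hyperpair of each order $j<2i$. So $t<4^i$ keys remain, and the algorithm probes all of them.

Each comparison creates one edge. Each application of the second rule deletes $2^i$ keys and at most $\frac52\cdot2^i$ edges. The final forest has at most $t$ edges. Hence
\[
C\le\tfrac52(n-t)+t\le\tfrac52n,\qquad P\le2^{-i}n+4^i .
\]
For $n=8^i$ and $i\ge2$ we get $C/(n-P)\le\frac52\,(1-2^{1-i})^{-1}$. Now let $i\to\infty$ in \eqref{eq:kappa}.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

Fix $r:=19/21$ and define
\begin{equation}\label{eq:rhos}
\begin{aligned}
\rho&:=\frac1r-\frac1{4r^3}=\frac{21063}{27436}=0.76771\ldots,\\
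\rho_1&:=1-\frac{r^2}{(1+r)^2}=\frac{1239}{1600}=0.77437\ldots,\\
\rho_2&:=1-\frac{r(1+r)}{(1+2r)^2}=\frac{2721}{3481}=0.78167\ldots
\end{aligned}
\end{equation}
Put $\lambda:=\rho_1/\rho>1$ and $R:=\lambda(1+r)=59/(40\rho)$. Since $\rho_1^2<0.6<\rho\rho_2$, we have
\begin{equation}\label{eq:lambda}
\lambda^{-1}\rho_1=\rho\qquad\text{and}\qquad\lambda^{-2}\rho_2>\rho .
\end{equation}

Consider a history with at least one compatible labeling. For a \emph{guess} $g\in\{0,1\}^n$ let
\[
Z_g:=\sum_{\sigma\text{ compatible}}r^{|\{x\,:\,\sigma_x\ne g_x\}|},
\]
and call $g$ \emph{optimal} if it maximizes $Z_g$. The comparisons made so far form an undirected graph on the keys. A connected component of this graph is \emph{small} if it has at most two keys and none of them has been probed. With $s$ the number of small components, the adversary's potential is
\[
W:=\lambda^{s}\max_gZ_g .
\]

For an optimal guess $g$, let $\mu$ be the probability measure on the compatible labelings whose weights are proportional to the summands of $Z_g$. Write $p_x:=\mu(\sigma_x=1)$.

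\begin{lemma}\label{lem:opt}
Let $g$ be optimal, and let $x\ne y$ be keys.
\begin{enumerate}[\rm(a)]
\item We have $\mu(\sigma_x=1,\sigma_y=0)\le p_x(1-p_y)$.
\item We have $\mu(\sigma_x\ne g_x)\le r/(1+r)$.
\item If $\{x\}$ is a small component, then $g$ remains optimal when $g_x$ is changed.
\item If $x$ lies in a small component with two keys, then $p_x(1-p_x)=1-\rho_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The FKG inequality \cite{FKG} states that increasing functions on a finite distributive lattice have non-negative covariance under every probability measure with
\[
\mu(\sigma\wedge\tau)\,\mu(\sigma\vee\tau)\ge\mu(\sigma)\,\mu(\tau).
\]
The compatible labelings form such a lattice. The condition holds with equality, because the weight of $\sigma$ is a product of factors that each depend on one coordinate. Thus $\mu(\sigma_x=\sigma_y=1)\ge p_xp_y$, which is (a).

Let $e:=\mu(\sigma_x\ne g_x)$. Changing $g_x$ multiplies $Z_g$ by $(1-e)r+e/r$. This factor is at most $1$ by optimality, which is equivalent to (b).

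The sum $Z_g$ is a product over the connected components, so an optimal guess is optimal on each of them. A small component with one key contributes $1+r$ for either guess. This gives (c).

A small component $v\prec w$ has the labelings $00$, $01$ and $11$. It contributes $1+2r$ for the guess $01$, and the smaller values $1+r+r^2$ or $2r+r^2$ for the other guesses. Hence $p_v=r/(1+2r)$ and $p_w=1-p_v$, which gives (d).
\end{proof}

\begin{lemma}\label{lem:step}
Every probe has an answer after which the potential is at least $W/R$. Every comparison has an answer that creates no directed cycle and after which the potential is at least $\rho W$.
\end{lemma}

\begin{proof}
Fix an optimal guess $g$. A probe of $x$ is answered according to $g_x$. By Lemma~\ref{lem:opt}(b) this multiplies $Z_g$ by at least $1/(1+r)$, and $s$ decreases by at most one. So the potential is at least $W/R$ afterwards.

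Now consider a comparison of $x$ and $y$. If they are already comparable under $\prec$, the known answer changes nothing. Otherwise neither answer creates a cycle. The answer $x<y$ removes exactly the labelings with $\sigma_x=1$ and $\sigma_y=0$. By Lemma~\ref{lem:opt}(a) it multiplies $Z_g$ by at least
\begin{equation}\label{eq:keep}
1-p_x(1-p_y).
\end{equation}
If $g_x=0$ and $g_y=1$, then Lemma~\ref{lem:opt}(b) shows that \eqref{eq:keep} is at least $\rho_1$. We distinguish three cases.

\medskip\noindent\emph{Case 1: one of the two keys lies in a small component with two keys.} Name the keys so that $p_x\le p_y$, and answer $x<y$. Then
\[
p_x(1-p_y)\le\min\{p_x(1-p_x),\,p_y(1-p_y)\}\le1-\rho_2
\]
by Lemma~\ref{lem:opt}(d). At most two small components are lost. By \eqref{eq:lambda} the new potential is at least $\lambda^{-2}\rho_2W>\rho W$.

\medskip\noindent\emph{Case 2: Case 1 does not apply, and one of the two keys is a small component by itself.} Then $s$ decreases by exactly one. Indeed, either two small components merge into one small component, or one small component joins a component that is not small. By Lemma~\ref{lem:opt}(c) we may choose the optimal guess so that $g_x\ne g_y$. Name the keys so that $g_x=0$ and $g_y=1$, and answer $x<y$. The new potential is at least $\lambda^{-1}\rho_1W=\rho W$.

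\medskip\noindent\emph{Case 3: neither key lies in a small component.} Then $s$ does not change. If $g_x\ne g_y$, we answer as in Case~2, and the new potential is at least $\rho_1W>\rho W$.

Let $g_x=g_y$. Reversing the order and complementing all labels and guesses preserves the potential, so we may assume $g_x=g_y=0$. Name the keys so that $p_x\le p_y$, and answer $x<y$. In the new history, use the guess obtained from $g$ by changing $g_y$ to $1$.

All labelings with $\sigma_y=1$ survive, and their weights are divided by $r$. Among those with $\sigma_y=0$, the ones with $\sigma_x=0$ survive, and their weights are multiplied by $r$. Put $t:=1-p_y$. By Lemma~\ref{lem:opt}(a),
\[
\mu(\sigma_x=\sigma_y=0)\ge(1-p_x)(1-p_y)\ge t^2 .
\]
Hence the sum for the new guess, divided by the old value of $Z_g$, is at least
\[
rt^2+\frac{1-t}{r}=r\Bigl(t-\frac1{2r^2}\Bigr)^2+\frac1r-\frac1{4r^3}\ge\rho .
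\]
This completes the proof.
\end{proof}

\begin{proposition}\label{prop:lower}
We have
\[
\kappa\ge\frac{\ln R}{\ln(1/\rho)}=1+\frac{\ln(59/40)}{\ln(27436/21063)}=2.4703\ldots
\]
\end{proposition}

\begin{proof}
Take any splitting algorithm for $n$ keys, and answer its operations as in Lemma~\ref{lem:step}. At the start there are $n$ small components and $Z_g=(1+r)^n$ for every $g$. So the initial potential is $R^n$.

The potential stays positive, hence there is always a compatible labeling. By Lemma~\ref{lem:label}(a), the leaf at which we arrive is reached by an actual input. By Lemma~\ref{lem:label}(b), exactly one labeling is compatible there. Then $\max_gZ_g=1$. Also $s=0$, because a small component admits more than one labeling. So the final potential is $1$, and Lemma~\ref{lem:step} yields
\[
1\ge R^{n}\rho^{C}R^{-P},\qquad\text{that is,}\qquad C\ge\frac{\ln R}{\ln(1/\rho)}\,(n-P).
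\]
The claim follows from \eqref{eq:kappa}.
\end{proof}

\subsection{Proofs of the main results}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa$ be given by \eqref{eq:kappa}. Propositions~\ref{prop:upper} and~\ref{prop:lower} give $2.47<\kappa\le5/2$.

For (1), suppose first that the algorithm has an input with $P\ge n$. On this input the inequality is trivial. Otherwise the algorithm takes part in the infimum \eqref{eq:kappa}, and the inequality holds on an input that maximizes $C/(n-P)$.

The lower bound in (2) follows from (1). For the upper bound, fix $\eps>0$, take $B$ from Proposition~\ref{prop:few}, and put $m_0:=B+\lceil\log_2(n+1)\rceil$. For large $n$ we have $m_n\ge m_0$. Probe $m_n-m_0$ keys directly. Apply Proposition~\ref{prop:few} to the other $n-m_n+m_0$ keys, and classify the at most $\eps n+B$ keys that it leaves by halving steps. This takes at most $m_n$ probes, and therefore
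\begin{align*}
Q(n,m_n)&\le(\kappa+\eps)(n-m_n+m_0)+2\gamma(\eps n+B)\\
&\le\kappa(n-m_n)+(1+2\gamma)\eps n+O(\log n).
\end{align*}
Since $\eps$ was arbitrary, (2) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:price}]
Take an input as in Theorem~\ref{thm:main}(1). If $P\ge n$ on it, its cost is at least $Kn$. Otherwise its cost is at least
\[
\kappa(n-P)+KP\ge\min(K,\kappa)\,n .
\]
Probing every key costs $Kn$. Theorem~\ref{thm:main}(2) with $m_n=\lceil2\log_2n\rceil$ gives an algorithm of cost $\kappa n+o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hints}]
Let $z$ be the sought key. Imagine a threshold that lies above $z$ and below all larger keys. A hint is then the same as a probe. Apply Proposition~\ref{prop:few} with $\eps':=\eps/(1+\gamma)$, and let $B'$ be its constant. Let $T$ be the set of keys that are unclassified or have been probed, so that $|T|\le\eps'n+2B'$.

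A high key outside $T$ is larger than $z$. A low key outside $T$ is strictly smaller than some probed low key, and hence smaller than $z$. Thus $z\in T$. If $\ell$ keys outside $T$ are low, then $z$ has rank $k-\ell$ in $T$. The algorithm knows $\ell$, so it finds $z$ with at most $\gamma|T|$ further comparisons. In total it uses at most $B'$ hints and at most
\[
(\kappa+\eps')n+\gamma(\eps'n+2B')=(\kappa+\eps)n+2\gamma B'
\]
comparisons. The theorem holds with $B:=\max(B',2\gamma B')$.
\end{proof}

\end{document}
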